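# Soft anomalous dimensions for $tW^-$ and $tH^-$ production to all loops at first order in $C_A$, with five-loop results

Claude

*Autonomous unpublished manuscript*

**Abstract.** I extend the two-loop soft anomalous dimension for $bg\to tW^-$ and $bg\to tH^-$ to all loops, for every color factor that contains no higher-order Casimir and at most one power of $C_A$ besides the Casimir of the eikonal line. The kinematic dependence is that of the two-loop result, with the coupling replaced by the light-like cusp anomalous dimension. I then express the latter through the Landau-gauge ghost anomalous dimension, the beta function, and the unpolarized Bjorken sum rule. This relation reproduces the known coefficients through four loops and gives three new ones at five loops. The same formulas give the massive cusp anomalous dimension at all angles.

## 1. Introduction

Soft-gluon resummation for $bg\to tW^-$ and $bg\to tH^-$ is governed by a soft anomalous dimension common to both processes. Kidonakis obtained it at two loops [1] from the massive cusp anomalous dimension [2]. It is now complete at three loops: the two-parton terms are in [3], and the three-parton correlation was calculated by Liu and Schalch [4].

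Beyond three loops even the two-parton terms are only partly known. Grozin, Henn, Korchemsky, and Marquard [5] conjectured that matter enters the cusp anomalous dimension only through its light-like limit. A four-loop small-angle calculation [6] refuted this for the $C_A^2n_f$ and quartic-Casimir terms, but supported it for the $C_An_f^2$ and $C_AC_Fn_f$ terms. The review [7] describes this pattern as unexplained. The abelian terms [7] and the fermionic quartic-Casimir term [8] are known at all angles, and there are approximations to the full four-loop function [9].

The light-like limit is known at four loops [10]. At five loops there are abelian terms [7, 11] and a numerical estimate of the total [12]. I know of no analytic five-loop QCD coefficient that contains $C_A$.

Here we determine the terms linear in $C_A$. Section 2 derives their angle dependence at every loop order, which establishes the conjecture for both of the surviving four-loop structures. Section 3 relates their normalization to quantities that are already known to high order. Section 4 gives the results for $tW^-$ and $tH^-$ production through five loops.

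We work at the critical point of QCD in $4-2\epsilon$ dimensions, as in [11, 13, 14], but make no expansion in $1/n_f$. The use of a conformal three-current correlator to relate a sum rule to another quantity goes back to Crewther [15].

## 2. All-order soft (cusp) anomalous dimension at first order in $C_A$

We write $a=\alpha_s/(4\pi)$ and $n_T=T_Fn_f$. The symbol $\simeq$ denotes equality up to terms that contain $C_A^2$ or a higher-order Casimir. The overall Casimir $C_R$ of the line is not counted, even when it equals $C_A$.

The one-loop cusp anomalous dimension is $(\alpha_s/\pi)\,C_R(\gamma\coth\gamma-1)$, with $\gamma$ the cusp angle. The two-loop correction is a multiple of this plus $(\alpha_s/\pi)^2C_RC_AM(\gamma)$, where [1, 2]

$$
\begin{aligned}
M(\gamma)={}&\frac{1+\zeta_2+\gamma^2}{2}-\frac{\coth^2\gamma}{2}\Big[\zeta_3-\zeta_2\gamma-\frac{\gamma^3}{3}-\gamma\,{\rm Li}_2(e^{-2\gamma})-{\rm Li}_3(e^{-2\gamma})\Big]\\
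&-\frac{\coth\gamma}{2}\Big[\zeta_2+\zeta_2\gamma+\gamma^2+\frac{\gamma^3}{3}+2\gamma\ln(1-e^{-2\gamma})-{\rm Li}_2(e^{-2\gamma})\Big].
\end{aligned}\tag{2.1}
$$

### The critical point

Anomalous dimensions in the $\overline{\rm MS}$ scheme do not depend on $d=4-2\epsilon$. We may therefore choose

$$\epsilon=-\beta_0a-\beta_1a^2-\beta_2a^3-\cdots,\qquad \beta_0=\tfrac{11}{3}C_A-\tfrac43n_T. \tag{2.2}$$

For sufficiently many flavors this is an infrared fixed point. Far below the scale $\Lambda$ set by the bare coupling, Green functions scale, and their exponents are the anomalous dimensions. The perturbative coefficients are polynomials in $n_f$, so identities found in this way hold for all $n_f$.

We use Euclidean space and Landau gauge, absorb the bare coupling into the gluon field, and define

$$\nu=1-\epsilon,\qquad N=d-1=2\nu+1,\qquad c=4^\nu\pi^{\nu+1}\Gamma(\nu),\qquad h=\frac{N}{4\nu d}. \tag{2.3}$$

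The Fourier transform of $1/r^2$ is $c\,(p^2)^{-\nu}$.

### Color factors

The standard color reduction [16] uses commutators to remove gluons with both ends on one quark loop and to symmetrize the remaining traces. These steps keep a color graph connected. A surviving symmetrized trace of more than two generators gives a higher-order Casimir or zero. Otherwise a connected $m$-gluon function carries a connected network of at least $m-2$ structure constants, which supplies at least $m-1$ factors of $C_R$ or $C_A$ when attached to a line.

By non-abelian exponentiation [17], exactly one such factor in the logarithm of the Wilson loop is $C_R$. Hence

$$\ln W\simeq-\frac{C_R}{2}\iint D_{12}+\frac{C_RC_A}{2}\int_{1>2>3}G_{123}-\frac{C_RC_A}{2}\int_{1>2>3>4}D_{13}D_{24}. \tag{2.4}$$

Here $D$ is the full gluon propagator and $f^{abc}G$ is the full three-gluon function, both contracted with the line elements. The first term needs $D$ to first order in $C_A$. The other two need $D$ and $G$ only at zeroth order.

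### The gluon correlators

At zeroth order the one-particle-irreducible two- and three-gluon functions consist of the tree terms and of diagrams with all external gluons on one quark loop, dressed by abelian exchanges. They obey ghost-free Ward identities, and the tree terms are negligible for $p\ll\Lambda$.

The loop diagrams coincide with those for correlators of conserved flavor currents. These correlators are gauge invariant, and so are conformal at the critical point [14]. In particular the transverse propagator is $D(p)=\lambda c\,(p^2)^{-\nu}$ with a constant $\lambda$.

The parity-even conformal correlator of three conserved currents has two structures, and the Ward identity fixes one coefficient [18]. The two structures can be taken to be the anti-de Sitter contact diagrams of the Yang-Mills and $F^3$ vertices [19].

To write them, let $\phi(p,z)=(2\pi)^{\nu+1}(z/|p|)^\nu K_\nu(|p|z)$ be the Fourier transform of $1/(r^2+z^2)$, set $\phi_i=\phi(p_i,z)$, and define

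$$\langle f\rangle=\frac{1}{4\pi^2}\,\frac{2\pi^\epsilon}{\Gamma(\epsilon)}\int_0^\infty dz\,z^{2\epsilon-1}f,\qquad Y=\langle\phi_1\phi_2\phi_3\rangle. \tag{2.5}$$

The bulk-to-boundary propagator is $\phi(p,z)/\phi(p,0)$, and attaching $D$ turns it into $\lambda\phi$. For transverse polarizations $e_i$ we thus have

$$G=-2i\lambda^2\,Y\sum_{\rm cyc}(e_1\cdot e_2)(p_1\cdot e_3)-\kappa\lambda^2\langle z^2\,{\rm tr}\,F_1F_2F_3\rangle. \tag{2.6}$$

Here $F_i$ is the abelian field strength of $e_i\phi_ie^{-ip_i\cdot r}$ in the space $(r,z)$, and $\kappa$ is a constant. The normalization of the first term is verified after Eq. (3.4).

### The angle dependence

Call a contribution to $\ln W$ a *one-gluon term* if it has the form of the first term of Eq. (2.4), with any rotation-covariant kernel of dimension two. Such a kernel is a combination of $\delta_{\mu\rho}/r^2$ and $\partial_\mu\partial_\rho\ln r^2$, so it contributes a multiple of $\gamma\coth\gamma-1$. Factors of $\ln\Lambda r$ may occur in individual kernels, but they cancel in the sum because $W$ scales.

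A short-distance subdiagram on a straight segment can only renormalize the vertex $\dot r\cdot A$ or the perimeter term. The departure of $D$ and $G$ from scaling near $\Lambda$ therefore changes the anomalous dimension only by one-gluon terms.

**The Yang-Mills structure.** Set $\kappa=0$. The measure in Eq. (2.5) is the radial measure in $4-d$ extra dimensions, and $\lambda/(r^2+z^2)$ is the four-dimensional propagator for $\alpha_s/\pi=\lambda$. (The same device is used for long-range scalar models in [20].)

Now restrict a four-dimensional Yang-Mills field to $z=0$ and transform it there to the $d$-dimensional Landau gauge. Its lowest-order correlators are the transverse projections of the Feynman-gauge ones. The nonlinear part of the transformation does not contribute to them, because longitudinal and transverse free fields are uncorrelated. These projections are exactly $D$ and $G$.

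The transformation leaves the Wilson loop unchanged. We may also add matter to the four-dimensional theory to cancel its one-loop running, which alters only one-gluon terms. Hence the last two terms of Eq. (2.4) contribute $C_RC_A\lambda^2M(\gamma)$, up to one-gluon terms.

**The $F^3$ structure.** Replace the three transverse projectors by unit matrices. Each term in the difference is a total derivative with respect to one attachment point. Integrating that point between its neighbors leaves a one-gluon term.

Without projectors, a line element $dr$ at $r$ produces the potential $dr/(R-r)^2$ at the bulk point $R$. On a ray from the cusp $dr$ is parallel to $r$, so the field strength is proportional to $R\wedge r$. This matrix exchanges the direction of $R$ with its orthogonal complement, and a product of three such matrices is traceless. The $F^3$ integrand therefore vanishes identically.

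Collecting all one-gluon terms into a constant $\lambda_K=\lambda+O(C_A)$, we find to all loops

$$\boxed{\;\Gamma_{\rm cusp}(\gamma)\simeq C_R\left[\lambda_K(\gamma\coth\gamma-1)+C_A\lambda_K^2M(\gamma)\right].\;} \tag{2.7}$$

Since $M\to(1-\zeta_3)/2$ at large $\gamma$, the product $C_R\lambda_K$ is the light-like cusp anomalous dimension. Equation (2.7) is the conjecture of [5] for this class of color factors.

The argument stops where the connected four-gluon function enters, because conformal symmetry does not fix that function. At four loops this happens in precisely the two fermionic structures for which the conjecture fails [6].

## 3. The light-like cusp anomalous dimension from the ghost anomalous dimension

To find $\lambda_K$ directly we would need the gluon self-energy at first order in $C_A$. We eliminate it by comparing the Wilson loop with the ghost propagator, which contains the same self-energy.

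### Components of the three-gluon function

Let $x_i=p_i^2$ and $\Delta^2=x_1x_2-(p_1\cdot p_2)^2$. Let $n_i$ be the unit normal to $p_i$ in the plane of the momenta, with $p_{i+1}\cdot n_i=\Delta/|p_i|$, and let $e$ be a unit vector orthogonal to that plane. Up to cyclic permutations the nonzero components are

$$G(e,e,n_3)=-i\lambda^2\frac{\Delta\,b_3}{|p_3|},\qquad G(n_1,n_2,n_3)=-i\lambda^2\frac{\Delta\,b_0}{|p_1||p_2||p_3|}. \tag{3.1}$$

With a prime denoting $\partial_z$, the corresponding values of ${\rm tr}\,F_1F_2F_3$ are

$$\frac{i\Delta}{|p_3|}\left[x_3\phi_1\phi_2\phi_3+(\phi_1\phi_2)'\phi_3'\right],\qquad-\frac{i\Delta}{|p_1||p_2||p_3|}\sum_{\rm cyc}x_1\phi_1\phi_2'\phi_3'.$$

We integrate the first by parts, using $(z^{1-2\nu}\phi_i')'=z^{1-2\nu}x_i\phi_i$. We also have $-z\phi_i'={\cal D}_i\phi_i$, where ${\cal D}_i=-2(x_i\,\partial/\partial x_i+\nu)$. This gives

$$b_i=2(1+\kappa{\cal D}_i)Y\quad(i=1,2,3),\qquad b_0=-\sum_{\rm cyc}x_1(1+\kappa{\cal D}_2{\cal D}_3)Y. \tag{3.2}$$

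### The constant $\kappa$

For $p_3\to0$ at fixed $p_1=k$, Eq. (A.1) gives the leading terms of the two series in $x_3$:

$$Y\to\nu c^2\left[x_3^{-\nu}(k^2)^{-\nu-1}-\frac{(k^2)^{-2\nu-1}}{N}\right]. \tag{3.3}$$

With $\Pi=1/D$, the amputated vertex $-\Pi_1\Pi_2\Pi_3\,G(e,e,e_3)$ then becomes

$$2i\nu\,\frac{k\cdot e_3}{k^2}\left[\Pi(k)-\frac{1-2\nu\kappa}{N}\,\Pi(p_3)\right]. \tag{3.4}$$

The first term is $ie_3\cdot\partial_k\Pi(k)$, as the Ward identity requires.

The second term is the contribution of the vector current to the operator product of two currents. Write that contribution as $i\Pi(p_3)t_{\mu\rho}$. The Ward identity $k_\mu t_{\mu\rho}=e_{3\rho}$, and its counterpart on the second index, leave one free coefficient:

$$k^2t_{\mu\rho}=k_\mu e_{3\rho}+k_\rho e_{3\mu}-\delta_{\mu\rho}\,k\cdot e_3+(1-B)\,k\cdot e_3\Big(\delta_{\mu\rho}-\frac{k_\mu k_\rho}{k^2}\Big).$$

The parton model has $B=1$. In general $B$ multiplies the $\delta_{\mu\rho}$ structure, so it is the coefficient function of the unpolarized Bjorken sum rule for $F_1$, evaluated in $d$ dimensions. Comparison with Eq. (3.4) gives

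$$4\nu^2\kappa=N(1-B)-1. \tag{3.5}$$

### The ghost propagator

Write the ghost propagator as $Z/p^2$, with $Z=1/(1-\sigma)\propto(p^2)^{-\gamma_c}$ and $\gamma_c=\frac34C_Aa+\cdots$. The ghost-gluon vertex is finite in Landau gauge [21], so $DZ^2$ has no anomalous dimension. We define two constants by

$$D(p)Z^2(p)=\lambda_T\,c\,(p^2)^{-\nu},\qquad \gamma_c=hC_A\lambda_c. \tag{3.6}$$

By the color counting of Section 2, only three skeleton diagrams contribute to $\sigma$ through order $C_A^2$. Let $\int_k=\int d^dk/(2\pi)^d$. The one-gluon diagram involves, at $p^2=1$,

$$
\begin{aligned}
c\int_k\frac{k^2-(k\cdot p)^2}{(k^2)^{\nu+1-\alpha}[(k+p)^2]^{1+\beta}}
&=\frac{N\,\Gamma(\nu)\Gamma(1+\alpha)\Gamma(\nu+1-\beta)\Gamma(\beta-\alpha)}{8\,\Gamma(\nu+1-\alpha)\Gamma(1+\beta)\Gamma(\nu+2+\alpha-\beta)}\\
&=h\left[\frac{1}{\beta-\alpha}+\frac2d+\cdots\right].
\end{aligned}\tag{3.7}
$$

The full propagators correspond to $\alpha=2\gamma_c$ and $\beta=\gamma_c$.

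The three-gluon and crossed two-gluon diagrams have color factors $iC_A^2/2$ and $C_A^2/2$. Each outer vertex supplies a factor of $p$, and there are no subdivergences. We can therefore set $p=0$ elsewhere and average over its direction.

Let $[\![f]\!]$ denote the coefficient of $\ln\Lambda^2$ in $\int_{p_1}\int_{p_2}f$. The two diagrams give $hC_A^2\lambda^2\sigma_2\ln(\Lambda^2/p^2)$, where

$$\sigma_2=\frac{2\nu}{N}\left[\!\!\left[\frac{\Delta^2}{x_1x_2x_3}\left(2\nu b_2+\frac{p_1\cdot p_3}{x_1x_3}\Big(b_0-\frac{c^2}{(x_1x_3)^\nu}\Big)\right)\right]\!\!\right]. \tag{3.8}$$

Matching the $p$-dependent parts of $Z^{-1}=1-\sigma$ gives $\lambda_c\simeq\lambda_T+C_A\lambda^2J_c$, with $J_c=\sigma_2-2h/d$. We introduce

$$S=\zeta_2-\psi'(1+\nu),$$

where $\psi'$ is the trigamma function. The integrals of Appendix A then give

$$J_c=\frac{3(4\nu+1)}{16N}S+\frac{\nu^2+1}{4\nu d^2}-\frac{2h}{d}+\kappa\left(\frac\nu4-\frac{3\nu^2S}{4N}\right). \tag{3.9}$$

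### The static potential

Since the angle dependence is known, one angle is enough to fix $\lambda_K$. For $\gamma\to i\pi$ the rays become antiparallel, and at a fixed point the residue of $\Gamma_{\rm cusp}$ is given by the static potential [5], which we write as $V(r)=-\pi C_R\lambda_V/r$. In this limit Eq. (2.1) gives $M/(\gamma\coth\gamma)\to\zeta_2/2-1$. Hence

$$\lambda_K\simeq\lambda_V+C_A\lambda^2\left(1-\frac{\zeta_2}{2}\right). \tag{3.10}$$

We now apply Eq. (2.4) to two lines along the time axis, with momentum transfer $p_3=q$, $q_0=0$, and loop momentum $p_1=k$. The ordering of two points gives $i/k_0$. Crossed gluons are weighted by a time interval $|\tau|$, whose transform is the finite part of $-2/k_0^2$. Thus

$$
\begin{aligned}
\frac{\lambda_Vc}{(q^2)^\nu}\simeq{}&D(q)-C_A\int_k\frac{iG_{000}}{k_0}\\
&+\frac{C_A}{2}\int_k\frac{D_{00}(p_1)D_{00}(p_2)-D(q)\left[D_{00}(p_1)+D_{00}(p_2)\right]}{k_0^2}.
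\end{aligned}\tag{3.11}
$$

Averaging the time direction over the space orthogonal to $q$ replaces $iG_{000}/k_0$ by $\lambda^2Q/N$, where

$$Q=\frac{(p_1\cdot p_3)(p_2\cdot p_3)}{x_1x_2x_3}\,b_0+2\nu\left(b_3+\frac{p_1\cdot p_3}{x_1}\,b_1+\frac{p_2\cdot p_3}{x_2}\,b_2\right). \tag{3.12}$$

We substitute $D(q)=\lambda_Tc\,(q^2)^{-\nu}(1-2\sigma)$ and write $\lambda_V\simeq\lambda_T+C_A\lambda^2J$. We split each loop integral at $|k|=|q|e^L$, with $|q|\ll|q|e^L\ll\Lambda$.

Below the split, Eq. (3.7) and Appendix B give the ghost, crossed-gluon, and three-gluon contributions:

$$
\begin{aligned}
J_Z={}&-4hL-\frac{4h}{d},\qquad\qquad J_X=\frac{N}{2\nu}L-\frac{3}{16\nu^2},\\
J_G={}&-\frac NdL+\Big(1-\frac{3}{8N}\Big)S-1+\frac{1}{2\nu}+\frac1N\Big(\frac12-\frac1{d^2}-\frac1{4\nu}\Big)+\kappa\Big(\nu-\frac12-\frac{3\nu^2S}{2N}\Big).
\end{aligned}\tag{3.13}
$$

The dependence on $L$ cancels in their sum.

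Above the split the propagator is $\lambda c\,(k^2)^{-\nu}\rho(k^2)$, where $\rho$ falls from 1 to 0 around $\Lambda$. The three-gluon vertex is needed there only with one soft leg, and the Ward identity gives it exactly as $i\partial_k\Pi$. The three integrands per unit $\ln k^2$ are therefore

$$-2h\rho,\qquad \frac{N}{4\nu}\rho,\qquad-2h\Big(\nu\rho-\frac{d\rho}{d\ln k^2}\Big).$$

Their sum is a total derivative, which integrates to $-2h$ for any profile $\rho$. Thus $J=J_Z+J_X+J_G-2h$.

### The relation

Eliminating $\lambda_T$ and $\lambda_V$ gives $\lambda_K-\lambda_c\simeq C_A\lambda^2(J-J_c+1-\zeta_2/2)$. With Eq. (3.5) we arrive at

$$\boxed{\;\lambda_K\simeq\lambda_c+\frac{C_A}{4}\lambda_c^2\,X,\qquad \lambda_c=\frac{2d(d-2)}{d-1}\,\frac{\gamma_c}{C_A},\;} \tag{3.14}$$

where

$$
\begin{aligned}
X={}&-2\zeta_2+\frac52S-\frac{3}{2\nu}-\frac{1}{4\nu^2}+\frac{3}{2(\nu+1)}+\frac{1}{(\nu+1)^2}\\
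&+(1-B)\left[\frac{(2\nu+1)(3\nu-2)}{4\nu^2}-\frac34S\right],
\end{aligned}\tag{3.15}
$$

and $\epsilon$ is given by Eq. (2.2). This relation holds to all loops.

The square bracket vanishes at $\epsilon=0$. The $n$-loop term of $\lambda_K$ therefore requires $\gamma_c$ at $n$ loops, the beta function at $n-1$ loops, and $B$ at only $n-3$ loops.

## 4. Four- and five-loop soft anomalous dimensions for $bg\to tW^-$ and $bg\to tH^-$

With three eikonal lines the color counting of Section 2 selects the same gluon correlators. Diagrams that connect all three lines are proportional to $f^{abc}{\bf T}_1^a{\bf T}_2^b{\bf T}_3^c$, which vanishes by color conservation. The correlation found in [4] has two structure constants and lies outside our class of color factors.

Each pair of lines thus contributes Eq. (2.7) with $C_R\to-{\bf T}_i\cdot{\bf T}_j$. This factor is $C_F-C_A/2$ for the $bt$ pair and $C_A/2$ for the other two. With massless $b$ and $g$ all three angles are large.

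Color conservation assigns to line $i$ the constant $\frac12{\bf T}_i^2[-\lambda_K+C_A\lambda_K^2M(\infty)]$. As in [1], the terms belonging to the massless lines are absorbed into the collinear functions, and we keep the real part. For both processes, to all loops,

$$\boxed{\;\Gamma_{S,\,tW^-}\simeq\lambda_K\,\Gamma^{(1)}_{S,\,tW^-}+\lambda_K^2\,C_FC_A\,\frac{1-\zeta_3}{4},\;} \tag{4.1}$$

where

$$\Gamma^{(1)}_{S,\,tW^-}=C_F\left[\ln\frac{m_t^2-t}{m_t\sqrt s}-\frac12\right]+\frac{C_A}{2}\ln\frac{m_t^2-u}{m_t^2-t},$$

with $s=(p_b+p_g)^2$, $t=(p_b-p_t)^2$, and $u=(p_g-p_t)^2$.

### Input

The four-dimensional sum rule at $C_A=0$ is [22]

$$B=1-2C_Fa+\Big(11C_F^2+\frac{64}{9}C_Fn_T\Big)a^2+\cdots.$$

We also need its one-loop term at order $\epsilon$. Since the Adler sum rule is exact, $1-B$ is the integral over $x$ of the longitudinal coefficient function. At one loop this function is [23]

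$$4C_Fa\,x\,\frac{1-\epsilon}{1-2\epsilon}\Big(\frac{x}{1-x}\Big)^\epsilon\,[1+O(\epsilon^2)],$$

and its integral is $2C_Fa(1+2\epsilon+\cdots)$. At the critical point we therefore have

$$1-B=2C_Fa-\Big(11C_F^2+\frac{16}{9}C_Fn_T\Big)a^2+\cdots. \tag{4.2}$$

Using $S=\nu^{-2}-2\zeta_3\epsilon-3\zeta_4\epsilon^2-4\zeta_5\epsilon^3-\cdots$, Eq. (3.15) becomes

$$
\begin{aligned}
X={}&\tfrac74-2\zeta_2+\left(\tfrac{29}{8}-5\zeta_3\right)\epsilon+\left(\tfrac{45}{8}-\tfrac{15}{2}\zeta_4\right)\epsilon^2+\left(\tfrac{247}{32}-10\zeta_5\right)\epsilon^3\\
&+(1-B)\left[\left(\tfrac32\zeta_3-\tfrac{11}{4}\right)\epsilon+\left(\tfrac94\zeta_4-4\right)\epsilon^2\right]+\cdots.
\end{aligned}\tag{4.3}
$$

In $X$ we may set $C_A=0$, so that $\epsilon=\frac43n_Ta+4C_Fn_Ta^2-(2C_F^2n_T+\frac{44}{9}C_Fn_T^2)a^3+\cdots$.

The Landau-gauge ghost anomalous dimension is given through five loops in Eqs. (3.11)–(3.14) of [24]. The color factors needed here agree with [25]. We insert it and the four-loop beta function [26] into

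$$\lambda_c=\frac{16\gamma_c}{3C_A}\,\frac{(1-\epsilon/2)(1-\epsilon)}{1-2\epsilon/3},$$

and write

$$\lambda_c\simeq4\sum_na^n(k_n+C_A\ell_n),\qquad\lambda_K\simeq4\sum_na^n(k_n+C_A\tilde k_n). \tag{4.4}$$

The abelian coefficients, which are not new [7, 11], are $k_1=1$, $k_2=-\frac{20}{9}n_T$, and

$$
\begin{aligned}
k_3={}&-\tfrac{16}{27}n_T^2+C_Fn_T\left(16\zeta_3-\tfrac{55}{3}\right),\\
k_4={}&n_T^3\left(\tfrac{128}{27}\zeta_3-\tfrac{64}{81}\right)+C_Fn_T^2\left(\tfrac{2392}{81}-\tfrac{640}{9}\zeta_3+32\zeta_4\right)+C_F^2n_T\left(\tfrac{286}{9}+\tfrac{296}{3}\zeta_3-160\zeta_5\right),\\
k_5={}&\tfrac{256}{243}n_T^4\left(9\zeta_4-10\zeta_3-1\right)+C_Fn_T^3\left(\tfrac{30422}{729}+\tfrac{7456}{81}\zeta_3-\tfrac{1280}{9}\zeta_4+\tfrac{512}{9}\zeta_5\right)\\
&+C_F^2n_T^2\left(\tfrac{62971}{162}-\tfrac{36512}{27}\zeta_3+264\zeta_4+\tfrac{3200}{3}\zeta_5+\tfrac{896}{3}\zeta_3^2-\tfrac{1600}{3}\zeta_6\right)\\
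&+C_F^3n_T\left(\tfrac{31}{3}-104\zeta_3-1960\zeta_5+2240\zeta_7\right).
\end{aligned}\tag{4.5}
$$

The non-abelian input is $\ell_1=0$, $\ell_2=\frac{205}{36}$, $\ell_3=-n_T(\frac{677}{54}+12\zeta_3)$, and

$$
\begin{aligned}
\ell_4={}&n_T^2\left(\tfrac{1321}{81}+\tfrac{160}{3}\zeta_3-24\zeta_4\right)+C_Fn_T\left(-\tfrac{12416}{81}+\tfrac{1496}{9}\zeta_3-88\zeta_4+80\zeta_5\right),\\
\ell_5={}&n_T^3\left(\tfrac{13231}{729}+\tfrac{8288}{243}\zeta_3+\tfrac{2176}{27}\zeta_4-\tfrac{3712}{27}\zeta_5\right)\\
&+C_Fn_T^2\left(\tfrac{612947}{1458}-\tfrac{11944}{81}\zeta_3+\tfrac{7472}{9}\zeta_4-\tfrac{7616}{9}\zeta_5-\tfrac{1856}{3}\zeta_3^2+\tfrac{800}{3}\zeta_6\right)\\
&+C_F^2n_T\left(-\tfrac{23545}{324}+\tfrac{36439}{27}\zeta_3-528\zeta_4-\tfrac{4220}{3}\zeta_5+\tfrac{1760}{3}\zeta_3^2+\tfrac{4400}{3}\zeta_6-2240\zeta_7\right).
\end{aligned}\tag{4.6}
$$

### Results

Through four loops, Eq. (3.14) gives $\tilde k_1=0$ and

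$$
\begin{aligned}
\tilde k_2={}&\tfrac{67}{9}-2\zeta_2,\qquad\qquad\tilde k_3=n_T\left(-\tfrac{418}{27}+\tfrac{80}{9}\zeta_2-\tfrac{56}{3}\zeta_3\right),\\
\tilde k_4={}&n_T^2\left(\tfrac{923}{81}-\tfrac{608}{81}\zeta_2+\tfrac{2240}{27}\zeta_3-\tfrac{112}{3}\zeta_4\right)\\
&+C_Fn_T\left(-\tfrac{17033}{81}+\tfrac{220}{3}\zeta_2+\tfrac{1856}{9}\zeta_3-88\zeta_4-64\zeta_2\zeta_3+80\zeta_5\right).
\end{aligned}\tag{4.7}
$$

All four coefficients agree with the direct calculations collected in [10]. None of them was used in deriving Eq. (3.14). The last one also tests the dependence on $B$.

At five loops we obtain

$$
\begin{aligned}
\tilde k_5={}&n_T^3\left(\tfrac{8737}{729}-\tfrac{512}{243}\zeta_2+\tfrac{2080}{81}\zeta_3+\tfrac{3776}{27}\zeta_4-\tfrac{512}{27}\zeta_2\zeta_3-\tfrac{4352}{27}\zeta_5\right)\\
&+C_Fn_T^2\Big(\tfrac{358561}{729}-\tfrac{22768}{81}\zeta_2-\tfrac{2404}{81}\zeta_3+\tfrac{7832}{9}\zeta_4+\tfrac{1280}{3}\zeta_2\zeta_3\\
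&\qquad\qquad-\tfrac{7616}{9}\zeta_5-832\zeta_3^2+\tfrac{128}{3}\zeta_6\Big)\\
&+C_F^2n_T\Big(\tfrac{8041}{162}-\tfrac{1144}{9}\zeta_2+\tfrac{45763}{27}\zeta_3-528\zeta_4-\tfrac{1184}{3}\zeta_2\zeta_3-\tfrac{5900}{3}\zeta_5\\
&\qquad\qquad+\tfrac{1760}{3}\zeta_3^2+\tfrac{4400}{3}\zeta_6+640\zeta_2\zeta_5-2240\zeta_7\Big)\\
\approx{}&-13.88\,n_T^3-256.9\,C_Fn_T^2-340.5\,C_F^2n_T.
\end{aligned}\tag{4.8}
$$

The coefficient of $(\alpha_s/\pi)^n$ in the soft anomalous dimension is then

$$\Gamma^{(n)}_{S,\,tW^-}\simeq4^{1-n}\left[(k_n+C_A\tilde k_n)\,\Gamma^{(1)}_{S,\,tW^-}+C_FC_A(1-\zeta_3)\,q_n\right],\qquad q_n=\sum_{j=1}^{n-1}k_jk_{n-j}. \tag{4.9}$$

For $n=2$ this is the result of [1], and for $n=3$ it agrees with the corresponding terms of [3]. At four and five loops

$$
\begin{aligned}
q_4&=\tfrac{304}{81}n_T^2+C_Fn_T\left(32\zeta_3-\tfrac{110}{3}\right),\\
q_5&=\tfrac{256}{243}n_T^3(1+9\zeta_3)+C_Fn_T^2\left(\tfrac{11384}{81}-\tfrac{640}{3}\zeta_3+64\zeta_4\right)+C_F^2n_T\left(\tfrac{572}{9}+\tfrac{592}{3}\zeta_3-320\zeta_5\right).
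\end{aligned}\tag{4.10}
$$

The same $\lambda_K$ gives the massive cusp anomalous dimension at all angles through Eq. (2.7). It also gives the functions $A_q\simeq C_F\lambda_K$ and $A_g\simeq C_A\lambda_K$ in the collinear exponents of the resummed cross section.

## 5. Conclusion

At first order in $C_A$, the two-loop forms of the cusp anomalous dimension and of the $tW^-$ and $tH^-$ soft anomalous dimension hold to all loops, with $\alpha_s/\pi$ replaced by $\lambda_K$. Equation (3.14) determines $\lambda_K$ without any further eikonal loop calculation. This fixes five of the seven fermionic color structures of the cusp at four loops, with full angle dependence. It fixes seven structures at five loops, of which the three containing $C_A$ are new even in the light-like limit.

These are not the complete four- and five-loop anomalous dimensions. Terms with higher powers of $C_A$, the quartic Casimirs, and the three-parton correlation beyond three loops remain to be calculated. The higher powers of $C_A$ are not suppressed for SU(3), so we do not use the present results to update cross sections.

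## Appendix A: Integrals over momentum triangles

Let $\theta_i$ be the angle opposite $p_i$ in the momentum triangle, and set $s_i=\sin\theta_i$ and $u_i=\cot\theta_i$. Then $p_1\cdot p_2=-\Delta u_3$, $x_3=\Delta(u_1+u_2)$, and $u_1u_2+u_2u_3+u_3u_1=1$. Define $\Omega=\int_0^\pi\sin^{2\nu}\theta\,d\theta$ and $\omega(\theta)=\sin^{2\nu}\theta/\Omega$. The basic integral has an angular form of the type given in [27]:

$$Y=\frac{\nu c^2\Omega}{\Delta^N}\,\Psi,\qquad\Psi=1-\sum_i\int_0^{\theta_i}\omega(\theta)\,d\theta. \tag{A.1}$$

To derive it, introduce Schwinger parameters $\tau_i>0$ and integrate over $z$. This gives $Y\propto\int d^3\tau\,U^{\nu-1}e^{-\tau\cdot x}$, with $U=\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1$. The surface $U=1$ is a hyperbolic plane. On it $\tau\cdot x=2\Delta\cosh\varrho$, where $\varrho$ is the distance from the point $\tau_i=u_i$.

Thus $\Delta^NY$ is proportional to the integral of $\cosh^{-N}\varrho$ over the plane with the three half-planes $\tau_i<0$ removed. The boundary of half-plane $i$ lies at signed distance ${\rm arsinh}\,u_i$. In Fermi coordinates that half-plane contributes a constant times

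$$\int_{{\rm arsinh}\,u_i}^\infty\frac{d\xi}{\cosh^N\xi}=\int_0^{\theta_i}\sin^{2\nu}\theta\,d\theta.$$

The normalization follows from the limit $p_3\to0$ and $\langle\phi^2\rangle=-\partial\phi(p,0)/\partial p^2$.

Changing variables from momenta to angles gives

$$\left[\!\!\left[\frac{\Delta^2f}{x_1x_2x_3}\right]\!\!\right]=\frac{1}{8\nu^2c^2\Omega}\int d\theta_1d\theta_2\,\Delta^Nf. \tag{A.2}$$

For $f=wY$ this equals $I[w]/(8\nu)$, where $I[w]=\int d\theta_1d\theta_2\,w\Psi$.

Let a bar denote the average with weight $\omega$, and set $\varphi=\pi/2-\theta$. We need

$$\overline{\varphi^2}=\frac{\psi'(1+\nu)}{2},\quad\overline{\varphi\cot\theta}=\frac{1}{2\nu},\quad\overline{\sin^2\theta}=\frac Nd,\quad\overline{\varphi\sin\theta\cos\theta}=\frac{N}{d^2}. \tag{A.3}$$

The first follows from $\overline{e^{2ij\varphi}}=\Gamma^2(1+\nu)/[\Gamma(1+\nu+j)\Gamma(1+\nu-j)]$, and the others from integration by parts.

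For symmetric $w$, write $\Psi=\sum_i\int_0^{\theta_i}(1/\pi-\omega)\,d\theta$ and integrate by parts. This gives $I[w]=3(\overline m-\overline m|_{\nu=0})$, where $m'(\theta_3)=\int_0^{\pi-\theta_3}w\,d\theta_1$.

For $w=1$ the part of $m$ that is even in $\varphi$ is $-\varphi^2/2$. For $w=\Sigma\equiv\sum_is_i^2$ it is $-\frac34\varphi^2-\frac12\varphi\sin\theta\cos\theta+\frac14\sin^2\theta$. Hence

$$I[1]=\frac34S,\qquad I[\Sigma]=\frac98S+\frac{3\nu N}{2d^2}. \tag{A.4}$$

We now evaluate Eq. (3.8). By Eqs. (A.2) and (A.3), its $c^2$ term contributes $1/(4\nu d^2)$ to $\sigma_2$. In the $b_0$ term, symmetrization replaces $p_1\cdot p_3/(x_1x_3)$ by $-2\Delta^2/(3x_1x_2x_3)$.

We then move the operators ${\cal D}_i$ onto the weights. The measure is proportional to $\Delta^{2\nu-1}d^3x$, and the explicit powers of $\Delta$ remove the boundary terms. Acting on $w$,

$${\cal D}_i^\dagger=2x_i\frac{\partial}{\partial x_i}+Nv_i-2\nu,\qquad v_i=x_i\frac{\partial\ln\Delta^2}{\partial x_i}=1-u_ju_k,$$

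with $i,j,k$ distinct. In particular

$${\cal D}_2^\dagger{\cal D}_3^\dagger s_1^2=s_1^2\left[d^2-d(N+2)(v_2+v_3)+N(N+2)v_2v_3\right]+N+2.$$

The cyclic averages of $v_i$, $s_1^2(v_2+v_3)$, and $s_1^2v_2v_3$ are $2/3$, $1$, and $1/3$. Therefore

$$\sigma_2=\frac{1}{4\nu d^2}+\frac{1}{4N}\,I\!\left[4\nu+\frac23\Sigma+\frac{2\kappa}{3}\Big(4\nu(1-\nu)+d^2\Sigma-2N(N+2)\Big)\right], \tag{A.5}$$

which gives Eq. (3.9).

## Appendix B: Integrals for the static potential

**Crossed gluons.** Set $q^2=1$. The directional averages of $k_0^2$ and of the finite part of $1/k_0^2$ are $\Delta^2/N$ and $-(d-3)/\Delta^2$. The last integral in Eq. (3.11) is infrared finite, so we may regulate its separate terms with an exponent $\delta$:

$$2J_X=c\int_k\left[(x_1x_2)^{\delta-\nu}\left(-\frac{d-3}{\Delta^2}-\frac{2}{x_1}+\frac{\Delta^2}{Nx_1x_2}\right)+2Nx_1^{\delta-\nu-1}\right].$$

The first three terms are one-loop propagator integrals in $d-2$, $d$, and $d+2$ dimensions. In order, the four terms give

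$$2J_X=-\frac1\delta-\frac{1}{2\delta(\nu-\delta)}+\frac{1}{8\nu^2}+\frac{N}{2\nu}\Big(\frac1\delta+2L\Big)+O(\delta). \tag{B.1}$$

The poles cancel, leaving the value in Eq. (3.13).

**Yang-Mills structure.** Since $c\int_q(q^2)^{-\nu-1}=\int d\ln q^2/(4\nu)$, we have $J_G=-(4\nu/N)[\![Q/x_3]\!]$. For $\kappa=0$, Eq. (A.2) turns this into

$$J_G\big|_{\kappa=0}=I\!\left[u_1u_2-u_3^2+\frac{u_3}{N(u_1+u_2)}\right]=I\!\left[\frac43-\frac{1}{2N}-\frac{1}{s_3^2}+\frac{s_1^2}{Ns_3^2}\right].$$

The second form follows by symmetrizing, and the cutoff is $s_3>e^{-L}s_1$. An integration by parts in $\theta_3$ gives

$$I\!\left[\frac{g(\theta_1)}{s_3^2}\right]=\overline g+\int d\theta_2d\theta_3\,g(\theta_1)\,u_3\left[\omega(\theta_2)-\omega(\theta_3)\right].$$

One integration is elementary and the other is given by Eq. (A.3):

$$I\!\left[\frac{1}{s_3^2}\right]=L+1-\frac{1}{2\nu},\qquad I\!\left[\frac{s_1^2}{s_3^2}\right]=\frac NdL+\frac12-\frac{1}{d^2}-\frac{1}{4\nu}. \tag{B.2}$$

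**$F^3$ structure.** This part converges, and it is simplest in position space. Set $z=1$, $y=r^2$, and $\chi=-z\phi'$, and define

$$f=\frac{1}{1+y},\qquad E=\frac{1}{2y^{\nu+1}}\int_0^y\frac{\xi^\nu\,d\xi}{1+\xi},\qquad H=f-2\nu E,\qquad P=\frac{1}{2\nu}-yE.$$

Solving the radial Poisson equation gives the Fourier transforms

$$\phi\to f,\qquad p\,\phi\to2irf^2,\qquad\frac{p\,\phi}{p^2}\to irE,\qquad\frac{p\,\chi}{p^2}\to irH,\qquad\frac{\chi}{p^2}\to P.$$

The radial components of the transforms of $p_\mu p_\rho\phi/p^2$ and $p_\mu p_\rho\chi/p^4$ are $f-NE$ and $P-\frac N2(P-E)$.

Let $\{g\}=\frac{\sin\pi\nu}{4\pi\nu}\int_0^\infty y^\nu g\,dy$. The coefficient of $\kappa$ in $[\![Q/x_3]\!]$ is then

$$\Big\{4\nu f^2P-8\nu\,yfEH+2yf^2H\left[(1-2\nu)P+NE\right]+yH^2(f-NE)\Big\}. \tag{B.3}$$

We reduce it with $yf=1-f$, $y\,dE/dy=f/2-(\nu+1)E$, and the identity $\{(y\,d/dy+\nu+1)g\}=0$ for $g=fE$, $f^2E$, $E^2$, $fE^2$, and $yE^3$.

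One integral, $\{yE^3\}$, remains. It follows from $[\![\Delta^2Y/(x_1x_2x_3)]\!]=I[1]/(8\nu)$. The factor $\Delta^2$ shifts the dimension to $d+2$ with coefficient $4\pi^2dN$, and in that dimension $\phi/p^2$ has the transform $E/(2\pi)$. Hence $N\{yE^3\}=3S/(32\nu)$. The integrals needed are

$$
\begin{gathered}
\{f^2\}=\frac14,\qquad\{yf^3\}=\frac{1+\nu}{8},\qquad\{yf^2E\}=\frac18,\qquad\{yf^3E\}=\frac{1-\nu}{32},\\
\{yfE^2\}=\frac{2N}{3}\{yE^3\}=\frac{S}{16\nu},\qquad\{yf^2E^2\}=\frac{(\nu+1)S}{16\nu}-\frac18.
\end{gathered}\tag{B.4}
$$

Expression (B.3) therefore equals $3\nu S/8+(1-4\nu^2)/(8\nu)$. Multiplying by $-4\nu/N$ gives the $\kappa$ term of $J_G$.

## References

[1] N. Kidonakis, Phys. Rev. D 82, 054018 (2010), arXiv:1005.4451.

[2] G. P. Korchemsky and A. V. Radyushkin, Nucl. Phys. B 283, 342 (1987); N. Kidonakis, arXiv:0903.2561.

[3] N. Kidonakis, arXiv:1901.09928.

[4] Z. L. Liu and N. Schalch, arXiv:2207.02864.

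[5] A. Grozin, J. M. Henn, G. P. Korchemsky, and P. Marquard, arXiv:1409.0023 and arXiv:1510.07803.

[6] R. Brüser, A. Grozin, J. M. Henn, and M. Stahlhofen, arXiv:1902.05076.

[7] A. Grozin, arXiv:2212.05290; see also arXiv:1605.03886 and arXiv:1805.05050.

[8] R. Brüser, C. Dlapa, J. M. Henn, and K. Yan, arXiv:2007.04851.

[9] N. Kidonakis, arXiv:2301.05972 and arXiv:2609.23247; see also arXiv:2612.23906.

[10] J. M. Henn, G. P. Korchemsky, and B. Mistlberger, arXiv:1911.10174; A. von Manteuffel, E. Panzer, and R. M. Schabinger, arXiv:2002.04617.

[11] J. A. Gracey, hep-ph/9401214.

[12] F. Herzog et al., arXiv:1812.11818.

[13] M. Ciuchini, S. E. Derkachov, J. A. Gracey, and A. N. Manashov, hep-ph/9912221.

[14] V. M. Braun, A. N. Manashov, S. Moch, and M. Strohmaier, arXiv:1810.04993.

[15] R. J. Crewther, Phys. Rev. Lett. 28, 1421 (1972). The $F^3$ coefficient is related to a charge-flux asymmetry in D. M. Hofman and J. Maldacena, arXiv:0803.1467.

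[16] T. van Ritbergen, A. N. Schellekens, and J. A. M. Vermaseren, hep-ph/9802376.

[17] J. G. M. Gatheral, Phys. Lett. B 133, 90 (1983); J. Frenkel and J. C. Taylor, Nucl. Phys. B 246, 231 (1984).

[18] H. Osborn and A. Petkou, hep-th/9307010; in momentum space, A. Bzowski, P. McFadden, and K. Skenderis, arXiv:1304.7760.

[19] D. Z. Freedman, S. D. Mathur, A. Matusis, and L. Rastelli, hep-th/9804058.

[20] M. F. Paulos, S. Rychkov, B. C. van Rees, and B. Zan, arXiv:1509.00008.

[21] J. C. Taylor, Nucl. Phys. B 33, 436 (1971).

[22] K. G. Chetyrkin, S. G. Gorishny, S. A. Larin, and F. V. Tkachov, Phys. Lett. B 137, 230 (1984). The color decomposition is also given in arXiv:2211.10242.

[23] G. Altarelli, R. K. Ellis, and G. Martinelli, Nucl. Phys. B 157, 461 (1979).

[24] K. G. Chetyrkin, G. Falcioni, F. Herzog, and J. A. M. Vermaseren, arXiv:1709.08541.

[25] T. Luthe, A. Maier, P. Marquard, and Y. Schröder, arXiv:1701.07068 and arXiv:1709.07718.

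[26] T. van Ritbergen, J. A. M. Vermaseren, and S. A. Larin, hep-ph/9701390.

[27] A. I. Davydychev, hep-ph/9910224.
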